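\documentclass[twocolumn,prl]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Efficiency limits of vortex transmutation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By means of symmetry arguments and an explicit design of the refractive
index, we determine the largest fraction of the power of a vortex that a
linear, longitudinally uniform medium with discrete rotational symmetry can
capture in an individual vortex of different charge. In media with mirror
symmetry, and below the usual vorticity cutoff, this fraction has a sharp
limit smaller than $2/3$. It equals $1/3$, $2/5$, and $3/7$ for the fourfold
transmutations $3\to-1$, $5\to1$, and $7\to-1$. In chiral media the fraction
can be brought arbitrarily close to one for every pair of charges allowed by
symmetry, also above the cutoff. Below the cutoff we prove that, with a weak
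Kerr nonlinearity of either sign, the field in our nearly optimal media
converges to a stationary vortex with a single singularity plus free
radiation.
\end{abstract}

\maketitle

The charge of a vortex is an integer that survives small disturbances of the
wave carrying it. It can nevertheless be exchanged for another one by sending
the wave into a medium of lower symmetry. Ferrando \emph{et al.}\
\cite{ferrando} found that a medium with $n$-fold rotational symmetry can
turn a vortex of charge $l$ into one of charge $v$ only if $l-v$ is a multiple
of $n$, with $v$ subject to the cutoff $|v|<n/2$ of Ref.~\cite{cutoff}. Their
argument supposes that the wave settles into a stationary state with one
singularity, a behavior they found numerically in a square lattice. This
``vortex transmutation'' has since been observed in photonic lattices
\cite{bezryadina}, behind polygonal lenses and masks \cite{gao,novoa}, and
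with metasurfaces \cite{zhang}. It has been simulated for condensates in rings
of Gaussian traps \cite{perez} and related to the emission of off-axis
singularities \cite{zacares,novoa}. These works establish which charge
appears. To our knowledge, none of them determines how much power that charge
can carry, or proves that the stationary vortex is reached. Nearly complete
conversion is known through resonant longitudinal modulation
\cite{kartashov} and spin-orbit coupling \cite{byun}, but neither mechanism
is present for a scalar wave in a longitudinally uniform medium. In this
Letter we find the optimal efficiency of transmutation in such media and show
that it is decided by their mirror symmetry. We then prove that, below the
cutoff and for weak nonlinearity, the transmuted vortex is indeed the
asymptotic state of our nearly optimal guides.

The setting is the interface of Ref.~\cite{ferrando}. A field
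$\phi_l=f(r)e^{il\theta}$, with $f\ge0$ and finite power
$P=\|\phi_l\|^2>0$, arrives at $z=0$ from an $O(2)$ medium. Here $\|\cdot\|$
and $\langle\cdot,\cdot\rangle$ are the norm and scalar product of
$L^2(\mathbb{R}^2)$. For $z>0$ the field obeys
\begin{equation}
i\partial_z\phi=H\phi-\gamma|\phi|^2\phi,\qquad H=-\nabla^2+V(\mathbf{x}),
\label{eq:nls}
\end{equation}
where $V$ is real, bounded, and invariant under the rotation group
$\mathcal{C}_n$, $n\ge2$. If $V$ is also even in $\theta$ for some choice of
the polar axis, it has the symmetry $\mathcal{C}_{nv}$. Otherwise we call the
medium chiral. Evolution preserves each space $X_m$ of square-integrable
fields with $w(r,\theta+2\pi/n)=e^{2\pi im/n}w(r,\theta)$.

By a \emph{vortex mode} of charge $v\ne0$ we mean a normalized solution of
$Hu=\mu u$ that lies in some $X_m$, vanishes only at $r=0$, and has winding
number $v$ around this point. Its phase advances by the same amount in each
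of the $n$ sectors, so $u\in X_v$. We define the efficiency as
\begin{equation}
\eta=|\langle u,\phi_l\rangle|^2/P.
\end{equation}
In a linear medium ($\gamma=0$) this is the fraction of the power that
travels in the stationary vortex, and for all $z>0$
\begin{equation}
\|\phi(z)-\langle u,\phi_l\rangle e^{-i\mu z}u\|^2=(1-\eta)P.
\label{eq:linear}
\end{equation}
The ``pass rule'' of Ref.~\cite{ferrando} says that $\eta=0$ unless $l-v=kn$
with $k\in\mathbb{Z}$. Our question is how large $\eta$ can be when $k\ne0$.
Complex conjugation reverses both charges, so we take $v>0$ in all
derivations. We write $u=\rho e^{i\Theta}$. Since $V$ is bounded, $\nabla u$
is square integrable and locally H\"older continuous. Since $V$ is real, the
current $\mathbf{j}=\mathrm{Im}(u^*\nabla u)$ is conserved:
\begin{equation}
\nabla\cdot\mathbf{j}=0,\qquad \mathbf{j}=\rho^2\nabla\Theta .
\label{eq:current}
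\end{equation}

Let us begin with a vortex mode whose amplitude $\rho$ has
$\mathcal{C}_{nv}$ symmetry. Equation (\ref{eq:current}) implies
\begin{equation}
\int\rho^2\nabla\Theta\cdot\nabla\psi=0
\label{eq:weak}
\end{equation}
for every bounded $\psi$ that is locally Lipschitz in $r>0$ and has
$\rho\nabla\psi\in L^2$. Indeed, one can cut $\psi$ off at small and large $r$
with vanishing error, because $\rho,\rho\nabla\Theta\in L^2$ and $\rho=O(r)$
at the origin. By the symmetry of $\rho$, Eq.~(\ref{eq:weak}) also holds with
$\Theta$ replaced by the single-valued function
$\Sigma=\Theta(r,\theta)+\Theta(r,-\theta)$. The choice $\psi=\arctan\Sigma$
shows that $\Sigma$ is constant, and a global phase makes it zero. Together
with $\Theta(r,\theta+2\pi/n)=\Theta(r,\theta)+2\pi v/n$, this gives
$\Theta=0$ and $\Theta=v\pi/n$ on the two sides of the wedge
$\Omega=\{0<\theta<\pi/n\}$. We now take $\psi=\arctan(\Theta-v\pi/n)_+$ in
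$\Omega$ and $\psi=0$ elsewhere, where $t_+=\max(t,0)$, and then do the same
with $\arctan(-\Theta)_+$. Equation (\ref{eq:weak}) forces both functions to
vanish. Throughout $\Omega$, therefore, the phase stays in the closed
interval $I$ with endpoints $0$ and $v\pi/n$.

The output phase is thus unable to follow that of the input freely. Let
$c(t)=\max_{\tau\in I}[\cos(t-\tau)]_+$. By symmetry,
$\langle u,\phi_l\rangle=2n\int_\Omega\rho f\cos(l\theta-\Theta)$. The modulus
of this real number is at most $2n\int_\Omega\rho f\,c(l\theta+s)$, with
$s=0$ or $s=\pi$ according to its sign. The Cauchy--Schwarz inequality gives
a bound that does not depend on $f$:
\begin{equation}
\eta\le\eta_*\equiv\max_{s=0,\pi}\frac{n}{\pi}\int_0^{\pi/n}
c(l\theta+s)^2\,d\theta .
\label{eq:mirror}
\end{equation}

Below the cutoff the integral is elementary. The range of $l\theta$ consists
of $|k|\pm1$ intervals $I+j\pi$, the sign being that of $k$, and of $|k|$
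gaps of length $\pi-v\pi/n>\pi/2$. Each gap contributes $\pi/4$ to
$\int c^2dt$. On the intervals, $c$ equals $1$ or $0$ according to the parity
of $j$, and $s$ selects the more frequent parity. Hence, for $|v|<n/2$,
\begin{equation}
\eta_*=\frac{|k|n+4N|v|}{4|l|},\quad
N=\begin{cases}\lfloor|k|/2\rfloor+1,& lv>0,\\
\lfloor|k|/2\rfloor,& lv<0.\end{cases}
\label{eq:closed}
\end{equation}
Inserting $|l|=|k|n\pm|v|$ and $|v|<n/2$, one finds $\eta_*<2/3$ in all
cases. For the processes $3\to-1$, $5\to1$, and $7\to-1$ with $n=4$
\cite{ferrando} the values are $1/3$, $2/5$, and $3/7$. For $2\to-1$ with
$n=3$ and $4\to-1$ with $n=5$ \cite{perez} they are $3/8$ and $5/16$.

Below the cutoff, the symmetry of $\rho$ follows from that of $V$. To see
this we prove that, in any $\mathcal{C}_n$ medium, a vortex mode with
$|v|<n/2$ satisfies
\begin{multline}
\int\left[|\nabla w|^2+(V-\mu)|w|^2\right]\\
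\ge\Big(1-\frac{2|v|}{n}\Big)\int\rho^2\Big|\nabla\frac{w}{u}\Big|^2
\label{eq:ground}
\end{multline}
for all $w\in X_v$ with $\nabla w\in L^2$. The mode is then the nondegenerate
lowest state of $X_v$. (In the converse direction, Helffer \emph{et al.}\
\cite{helffer} proved for mirror-symmetric problems that lowest states of
this kind are nondegenerate, and described their zeros.) In a
$\mathcal{C}_{nv}$ medium $u^*(r,-\theta)$ is an eigenfunction in $X_v$ with
the same $\mu$. It is therefore a multiple of $u$, and $\rho$ is mirror
symmetric.

By density and Fatou's lemma, it suffices to prove Eq.~(\ref{eq:ground}) for
smooth $w$ with compact support in $r>0$. The quotient $g=w/u$ is
$\mathcal{C}_n$ invariant. As in Jacobi's classical substitution, an
integration by parts turns the left side into
$\int[\rho^2|\nabla g|^2+2\mathbf{j}\cdot\mathrm{Im}(g^*\nabla g)]$. We
estimate the second term along the streamlines. Write
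$\mathbf{j}=(-\partial_y\Psi,\partial_x\Psi)$. The function $\Psi$ is
$\mathcal{C}_n$ invariant, and it is $C^2$ because
$\nabla^2\Psi=2\,\mathrm{Im}(\partial_xu^*\partial_yu)$ is H\"older
continuous. Since $\mathbf{j}\in L^1$, Sard's theorem and the coarea formula
show that almost every level set of $\Psi$ is regular and has finite length.
Its components are then simple closed curves, which avoid the origin because
$\mathbf{j}(0)=0$.

The phase increases strictly along such a curve. The curve must therefore
surround the origin, and the total increase is $2\pi v$. Its rotated images
are components of the same level set, surround the origin, and enclose the
same area, so they coincide with it. The $n$ rotations act on the curve
freely and preserve $d\Theta$. Thus $g$, as a function of $\Theta$ on the
curve, has period $2\pi v/n$. Its Fourier frequencies are multiples of $n/v$,
whence
\[
\Big|\oint\mathrm{Im}(g^*\partial_\Theta g)\,d\Theta\Big|
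\le\frac{v}{n}\oint|\partial_\Theta g|^2d\Theta .
\]
We integrate over the levels, using
$d\Theta\,d\Psi=\rho^2|\nabla\Theta|^2d^2x$ and
$|\partial_\Theta g||\nabla\Theta|\le|\nabla g|$. The result is
$|\int\mathbf{j}\cdot\mathrm{Im}(g^*\nabla g)|\le(v/n)\int\rho^2|\nabla g|^2$,
which proves Eq.~(\ref{eq:ground}).

We now show that the bound (\ref{eq:mirror}) is sharp and that it disappears
in chiral media. From here on $v$ is again arbitrary. Our method is to build
vortex modes that approach, in $L^2$ and up to normalization, a target
$T\in X_v$. In the chiral case any target can be approached, and we take
$T=\phi_l$. In the mirror case we take $T=f\,c(l\theta+s)e^{i\tau(\theta)}$
in $\Omega$, where $s$ and $\tau(\theta)\in I$ attain the maxima above, and
we extend it to an element of $X_v$ with $T(r,-\theta)=T^*(r,\theta)$. Then
$|\langle T,\phi_l\rangle|=\|T\|^2=\eta_*P$. The two targets give the
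efficiencies $1$ and $\eta_*$, respectively.

We rely on two known ideas. The first is that Eq.~(\ref{eq:current}) makes
$\nabla^2u/u$ real, so that any of its solutions defines a lossless medium
\cite{philbin}. The second is that Eq.~(\ref{eq:current}), read as a
conduction problem with conductivity $\rho^2$, behaves at high contrast like
a network of resistors \cite{borcea}. We will break the target into small
spots and thread them, in order of increasing phase, on a single closed wire.

We first choose the spots. Take the open wedge of angle $2\pi/n$ in the chiral
case, and $\Omega$ in the mirror case. By the Vitali covering theorem, $T$
can be approximated there as closely as we wish by a field equal to
$a(\mathbf{x})e^{i\tau_j}$ on finitely many disjoint closed disks $D_j$ and
zero elsewhere. The $\tau_j$ are constants, and $a$ is smooth and positive
exactly inside the disks. We extend this field to the plane with the
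symmetries of $T$. In the mirror case we can take the $\tau_j$ distinct and
interior to $I$. In the chiral case a rotation by $2\pi/n$ adds $2\pi v/n$ to
the phase. Replacing each $D_j$ by a rotated copy and perturbing slightly, we
can take the $\tau_j$ distinct and in $(0,2\pi v/n)$. In both cases the
points $\mathbf{x}_j$ of the unit circle with polar angles $\tau_j/v$ lie on
distinct orbits of the symmetry group, and none lies on a mirror line.

Next we lay the wire. There is a diffeomorphism $\Phi$ of the plane that
commutes with the group, is the identity near $0$ and $\infty$, sends the
center of $D_j$ to $\mathbf{x}_j$, and sends $D_j$ into an arbitrarily small
neighborhood of $\mathbf{x}_j$. To obtain it, contract each disk toward its
center. Then move the centers one at a time along paths that avoid the
origin, the other orbits, and any mirror lines. Each short step is the flow
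of a vector field supported in a small disk and copied by symmetry. Mirror
lines cannot be crossed in this way, which is the only difference between the
two cases.

Let $h(\theta)$ be smooth and nondecreasing, equal to $\tau_j$ near
$\theta=\tau_j/v$, with $h-v\theta$ of period $2\pi/n$, and odd in the mirror
case. Let $\chi_0(r)$ be a cutoff with compact support in $r>0$ and equal to
$1$ near $r=1$. For a sufficiently contracting $\Phi$, the phase
\[
\Theta_0=\big[v\theta+\chi_0(r)\,(h(\theta)-v\theta)\big]\circ\Phi
\]
equals $\tau_j$ on a neighborhood of $D_j$ and $v\theta$ near $0$ and
$\infty$, modulo $2\pi$. It is nondecreasing along the closed curve
$\Gamma=\Phi^{-1}(\{r=1\})$, which passes through the centers of all the
spots. Let $p$ be the signed distance to $\Gamma$, and let $\mathbf{e}$ be
the unit tangent to the nearby curves $p=\mathrm{const}$, oriented like
$\Gamma$. We compose $\Theta_0$ with a smooth map that moves points slightly
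along the normals to $\Gamma$ and collapses a thin tube $|p|<2p_0$ onto it.
This keeps the stated properties and gives
$\nabla\Theta_0=|\nabla\Theta_0|\mathbf{e}$ in the tube. Finally, let
$b(p)\ge0$ be a smooth function supported in the tube and equal to $1$ for
$|p|\le p_0$. The field $b\mathbf{e}$ has zero divergence.

With all these choices fixed, we introduce a small parameter $\delta>0$ and
the smooth conductivity
\begin{equation}
\sigma=a^2+\sigma_1+\delta^3,\qquad
\sigma_1=\frac{\delta^2b}{|\nabla\Theta_0|+\delta}\le\delta b .
\end{equation}
Its three terms describe the spots, the wire, and the background. Since
$a\nabla\Theta_0=0$, we have
\begin{align*}
\sigma\nabla\Theta_0&=\delta^2b\mathbf{e}+\delta^3v\nabla\theta+\mathbf{F},\\
\mathbf{F}&=\delta^3\nabla(\Theta_0-v\theta)-\delta\sigma_1\mathbf{e}.
\end{align*}
The first two terms of $\sigma\nabla\Theta_0$ have zero divergence for $r>0$.
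The error $\mathbf{F}$ has compact support in $r>0$ and obeys
$\int|\mathbf{F}|^2/\sigma\le C\delta^3$, with $C$ independent of $\delta$.
Let $\psi$ minimize $\int(\sigma|\nabla\psi|^2+2\mathbf{F}\cdot\nabla\psi)$
among real functions with $\nabla\psi\in L^2$ and zero mean on $|p|<p_0$. The
minimizer is smooth and unique. It is therefore $\mathcal{C}_n$ invariant,
and odd in $\theta$ in the mirror case. It satisfies
$\nabla\cdot(\sigma\nabla\psi+\mathbf{F})=0$ and
\begin{equation}
\int\sigma|\nabla\psi|^2\le\int|\mathbf{F}|^2/\sigma\le C\delta^3 .
\label{eq:psi}
\end{equation}
Consequently $u_1=\sqrt{\sigma}\,e^{i(\Theta_0+\psi)}$ obeys
Eq.~(\ref{eq:current}) exactly for $r>0$, has no zeros there, and has winding
number $v$.

The tube $|p|<p_0$, together with slightly smaller concentric copies of all
the spots, is a connected set on which $\sigma$ exceeds a constant times
$\delta^2$. By Eq.~(\ref{eq:psi}) and Poincar\'e's inequality, $\psi\to0$ in
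$L^2$ of this set as $\delta\to0$. Since $|\sigma-a^2|\le C\delta$, it
follows that $u_1\to ae^{i\Theta_0}$ in $L^2$ of every bounded region. The
limit is the chosen approximation of $T$.

It remains to correct $u_1$ near $0$ and $\infty$. In both regions
$\sigma=\delta^3$ and $\psi$ is harmonic with finite Dirichlet integral.
Hence $\psi=v\,\mathrm{Im}\,Y$, where $Y$ is a power series in $\zeta^n$ or
in $\zeta^{-n}$, respectively, and $\zeta=x+iy$. We choose
$\mathrm{Re}\,Y(\infty)=0$. Then $u_1=\delta^{3/2}e^{iv\arg G}$ with
$G=\zeta e^{Y}$ holomorphic. For any smooth positive $S$, the chain rule
shows that $u=S(|G|)u_1$ satisfies
\begin{equation}
\frac{\nabla^2u}{u}=|G'|^2\Big[\frac{S''}{S}+\frac{S'}{tS}
-\frac{v^2}{t^2}\Big]_{t=|G|},
\label{eq:chain}
\end{equation}
which is again real. Near the origin we take $S\le1$, proportional to $t^v$
for very small $t$ and equal to $1$ outside a small neighborhood of $0$. Then
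$u\propto G^v$ is smooth and harmonic around the axis.

At infinity, Eq.~(\ref{eq:psi}) bounds $\|\nabla\psi\|$ uniformly in
$\delta$. There is thus a radius $R_1$, independent of $\delta$, beyond which
$r/2\le|G|\le2r$. In that region we define $S$ by $S(0)=1$ and
$S'=-\chi_1BS$, with
\[
B=B_K+\frac{\chi_2(\kappa t)}{t},\qquad
B_K=-\frac{d}{dt}\ln K_v(\kappa t).
\]
Here $0<\kappa\le1$ and $K_v$ is the modified Bessel function. The smooth
cutoff $\chi_1(t)$ rises from $0$ to $1$ on $[3R_1,4R_1]$, and $\chi_2$ falls
monotonically from $1$ to $0$ on $[v+1,v+2]$. The recurrences for $K_v$ give
$B_K\ge\max(v/t,\kappa)$. Hence $B\ge(v+1)/t$, and the power in $r>R_1$ is
$O(\delta^3)$ uniformly in $\kappa$. The corrected field $u$ therefore tends
to $ae^{i\Theta_0}$ in $L^2(\mathbb{R}^2)$.

We define the medium by $V=\nabla^2u/u-\kappa^2$. It is real and smooth, and
has the required symmetry. After normalization, $u$ is an exponentially
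localized vortex mode of charge $v$ with $\mu=-\kappa^2$. In the outer region
$t=|G|\ge4R_1$, Eq.~(\ref{eq:chain}) and Bessel's equation give
\begin{multline}
V=\kappa^2(|G'|^2-1)\\
+|G'|^2\Big[\frac{2B_K\chi_2}{t}+\frac{\chi_2^2}{t^2}
-\frac{\kappa\chi_2'}{t}\Big].
\label{eq:tail}
\end{multline}
The first term is $O(r^{-n})$. The second is nonnegative and has compact
support.

We have arrived at the following ``efficiency rule.'' \emph{For every input
$\phi_l$ and every charge $v\ne0$ with $l-v=kn$, $k\ne0$,}
\begin{equation}
\sup\eta=\begin{cases}1&\text{over $\mathcal{C}_n$ media},\\
\eta_*&\text{over $\mathcal{C}_{nv}$ media}.\end{cases}
\label{eq:rule}
\end{equation}
\emph{The second line refers to modes with mirror-symmetric amplitude. For
$|v|<n/2$ these are all the vortex modes, and $\eta_*$ is given by
Eq.~(\ref{eq:closed}). Both values are approached by smooth guides with
$V=O(r^{-n})$.}

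The congruence in the pass rule is thus sufficient as well as necessary, and
it needs no cutoff. A fourfold medium can, for instance, raise the charge
from $1$ to $5$. No larger rotation group is hidden in the construction. A
rotation preserving $V$ preserves $|G'|$ at large $r$, so it multiplies $u$
by a constant there and, by unique continuation, everywhere. For small
$\delta$ this is impossible if we choose $a$ without extra symmetry. The
usual identification of the central charge with the pseudo-angular momentum
\cite{garcia} supposes that the lowest permitted angular harmonic is present
near the axis. For $v>n/2$ that harmonic is absent from $u\propto G^v$.

We turn now to the Kerr interface, for which the formation of the output
vortex is a dynamical question. We prove the following statement. \emph{Let
$0<|v|<n/2$, and let $V$ be one of the above guides, with $\eta>0$ and
$\kappa$ sufficiently small. If $|\gamma|P$ is below a threshold that depends
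on the guide, the solution of Eq.~(\ref{eq:nls}) with $\phi(0)=\phi_l$ exists
for all $z>0$, and}
\begin{equation}
\big\|\phi(z)-e^{i\vartheta(z)}U-e^{iz\nabla^2}\xi_+\big\|\to0
\quad(z\to\infty)
\label{eq:asymptotic}
\end{equation}
\emph{for some real $\vartheta(z)$ and some $\xi_+\in L^2$. Here $U$ is a
stationary state of Eq.~(\ref{eq:nls}) whose only zero is a central
singularity of charge $v$, and}
\begin{equation}
\|U\|^2/P=\eta+O(|\gamma|P).
\label{eq:output}
\end{equation}
The power of an incident vortex soliton is inversely proportional to the Kerr
coefficient of the first medium. The smallness condition therefore holds when
the second medium is much less nonlinear than the first. Our proof follows
the modulation method of Refs.~\cite{soffer,gnt}. The existing planar
theorems \cite{kirr} assume that $H$ has a single bound state, which is false
here, so we work inside $X_v$. Note that now $n\ge3$. After rescaling $\phi$
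we may assume that $|\gamma|\le1$ and $P$ is small.

The first step is to show that the guide has only one mode in $X_v$. Let $E$
be the space of fields with the symmetry of $X_v$ and with
$\nabla w,w/r\in L^2$. They have no radial harmonic, so
$\|w/r\|\le\|\nabla w\|$. We claim that, for fixed $\delta$ and small
$\kappa$, the form $Q_\kappa[w]=\int(|\nabla w|^2+V_\kappa|w|^2)$ cannot be
nonpositive on a two-dimensional subspace of $E$. The construction also makes
sense for $\kappa=0$, with $B=(v+1)/t$. It gives a vortex mode $u_0$ with
$\mu=0$ in a potential $V_0=O(r^{-2})$, and Eq.~(\ref{eq:ground}) for $u_0$
extends to $E$ by density. Moreover, $V_\kappa\to V_0$ pointwise, and
Eq.~(\ref{eq:tail}) gives $V_\kappa\ge-C\omega^2$ uniformly, where
$\omega=(1+r^2)^{-3/4}$.

If the claim failed along a sequence $\kappa\to0$, there would be fields
$w_\kappa$ with $\|\nabla w_\kappa\|=1$, $Q_\kappa[w_\kappa]\le0$, and
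$\int_{r<1}u_0^*w_\kappa=0$. A subsequence has a weak limit $w$ in $E$, and
$\omega w_\kappa\to\omega w$ in $L^2$ by Rellich's theorem and the bound on
$\|w_\kappa/r\|$. From $1\le C\|\omega w_\kappa\|^2$ we get $w\ne0$. Fatou's
lemma, applied to $V_\kappa+C\omega^2$, gives $Q_0[w]\le0$. By
Eq.~(\ref{eq:ground}), $w$ is a multiple of $u_0$, which contradicts
$\int_{r<1}u_0^*w=0$. This proves the claim, and we fix such a $\kappa$.

The second step is to show that fields in $X_v$ orthogonal to $u$ disperse.
On any interval $0\le z\le Z$ we use the norm
\[
\|\xi\|_{\mathcal S}=\|\xi\|_{L^\infty_zL^2}+\|\xi\|_{L^4_zL^4}
+\|\omega\xi\|_{L^2_zL^2},
\]
and we measure sources in
$\mathcal{S}'=L^1_zL^2+L^{4/3}_zL^{4/3}+\omega L^2_zL^2$. We will prove that
solutions of $i\partial_z\xi=H\xi+F$, with $\xi$ and $F$ orthogonal to $u$ and
of the symmetry of $X_v$, obey
\begin{equation}
\|\xi\|_{\mathcal S}\le C\big(\|\xi(0)\|+\|F\|_{\mathcal{S}'}\big),
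\label{eq:disp}
\end{equation}
with $C$ independent of $Z$.

Consider first the free propagator, whose kernel is
$(4\pi iz)^{-1}e^{i(r^2+r'^2)/4z}e^{-i\mathbf{x}\cdot\mathbf{x}'/2z}$. Fields
in $X_v$ have zero angular average, so we may subtract $1$ from the last
factor, which is then bounded by $2(rr'/|z|)^{1/4}$. As
$\omega r^{1/4}\in L^2$, the operator $A(z)=\omega e^{iz\nabla^2}\omega$ on
$X_v$ is Hilbert--Schmidt for $z\ne0$, and its operator norm is at most
$\min(1,C|z|^{-5/4})$. This function is integrable. Young's inequality then
bounds the map from $\omega L^2_zL^2$ sources to the weighted norm, and
duality gives $\|\omega e^{iz\nabla^2}w\|_{L^2_zL^2}\le C\|w\|$. We also have
the Strichartz bound $\|e^{iz\nabla^2}w\|_{L^4_zL^4}\le C\|w\|$
\cite{cazenave}. The remaining source terms follow from these bounds, their
duals, and the Christ--Kiselev lemma \cite{christ}, by which the causal part
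of a bounded integral operator from $L^p_z$ to $L^q_z$ is bounded if $p<q$.
Thus Eq.~(\ref{eq:disp}) holds for $V=0$, with no orthogonality condition.

To include $V$ we use Kato's smoothing argument, removing the bound state by
an imaginary shift as in Ref.~\cite{beceanu}. Let $\Pi$ be the projector on
$u$. Then $H-i\Pi=-\nabla^2+\omega\mathcal{B}\omega$ with $\mathcal{B}$
bounded. The operator
\[
M(\lambda)=i\int_0^\infty e^{i\lambda z}A(z)\,dz
=\omega(-\nabla^2-\lambda-i0)^{-1}\omega
\]
is compact and norm continuous for $\mathrm{Im}\,\lambda\ge0$, and vanishes
as $|\lambda|\to\infty$. Suppose that $(1+\mathcal{B}M)y=0$ with $y\in X_v$,
and set $w=\omega^{-1}My$. Then $(H-\lambda)w=i\Pi w$. Pairing with $u$ gives
$(\mu-\lambda-i)\langle u,w\rangle=0$, so that $\Pi w=0$, $Hw=\lambda w$, and
$\omega y=-Vw$.

This forces $w=0$ in every case. For nonreal $\lambda$ it follows from
self-adjointness. For $\lambda\le0$ we have $w\in E$, because
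$r\omega y\in L^2$, and a nonzero $w$ would make $Q_\kappa$ nonpositive on
the span of $u$ and $w$. For $\lambda>0$ we use the Agmon--Kato theorem
\cite{agmon}: for real bounded $V=O(r^{-1-\epsilon})$, the equation
$w=-(-\nabla^2-\lambda-i0)^{-1}Vw$ has no nonzero solution with
$(1+r)^\nu Vw\in L^2$, $\nu>1/2$. Hence $y=0$. By the Fredholm alternative
and continuity, $(1+\mathcal{B}M)^{-1}$ and $(1+M\mathcal{B})^{-1}$ are
uniformly bounded for $\mathrm{Im}\,\lambda\ge0$.

Now extend $F$ by zero beyond $Z$, and let $\xi_0$ be the free solution with
the same data and source as $\xi$. The Laplace transform of Duhamel's formula
reads $(1+M\mathcal{B})\widehat{\omega\xi}=\widehat{\omega\xi_0}$.
Plancherel's theorem gives
$\|\omega\xi\|_{L^2_zL^2}\le C\|\omega\xi_0\|_{L^2_zL^2}$. We can then treat
$V\xi$ as one more source in $\omega L^2_zL^2$, and Eq.~(\ref{eq:disp})
follows.

The third step concerns the nonlinear vortices. Since $\mu$ is simple and
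isolated in $X_v$, the implicit function theorem gives stationary states
$U_\alpha=\alpha(u+q_\alpha)$ for small complex $\alpha$, with propagation
constants $\mu_\alpha$. Both $q_\alpha$ and $\mu_\alpha$ are smooth functions
of $|\alpha|^2$, and $q_\alpha=O(|\alpha|^2)$ in an exponentially weighted
$H^2$ norm. Pairing the stationary equation with $U_\alpha$ shows that
$\mu_\alpha$ is real. By elliptic regularity, $U_\alpha/\alpha\to u$ locally
with all derivatives.

We must check that no new zeros appear. As $v<n/2$, the only Taylor monomial
of degree at most $v$ with the symmetry of $X_v$ is $\zeta^v$. Its coefficient
is nonzero for $u$, so $U_\alpha$ has only the central zero, of charge $v$,
in a fixed small disk. On any fixed annulus zeros are excluded by uniform
convergence. At large $r$ we compare $U_\alpha/\alpha$ with
$y_\alpha=c_0r^{-1/2}e^{-\kappa_\alpha r+iv\theta}$, where
$\kappa_\alpha^2=-\mu_\alpha$ and $c_0$ is such that $u=y_0[1+O(1/r)]$. The
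real operator $L=H-\gamma|U_\alpha|^2-\mu_\alpha$ has a positive potential
there, and the difference $d=U_\alpha/\alpha-y_\alpha$ obeys
$|Ld|\le Cr^{-2}|y_\alpha|$. On the other hand, for $r\ge R$,
\[
L\big[|y_\alpha|(2R^{-1/2}-r^{-1/2})\big]
\ge(\kappa_\alpha r^{-3/2}-Cr^{-2})|y_\alpha| .
\]
We fix $R$ large and then take $\alpha$ small, so that
$|d|\le R^{-1/2}|y_\alpha|$ at $r=R$. The maximum principle, applied to
$\mathrm{Re}(e^{i\tau}d)$ for each constant $\tau$, gives
$|d|\le2R^{-1/2}|y_\alpha|<|y_\alpha|$ for all $r\ge R$. Thus $U_\alpha$ is
an individual vortex of charge $v$.

The last step is to follow the evolution. The solution exists locally,
conserves $P$, and continues as long as its $L^4_zL^4$ norm is finite
\cite{cazenave}. Write $(\cdot,\cdot)=\mathrm{Re}\langle\cdot,\cdot\rangle$.
Let $\partial_1,\partial_2$ be the derivatives with respect to the real and
imaginary parts of $\alpha$, and let $D$ be the corresponding differential.
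For small $P$ the implicit function theorem gives, at each $z$,
\[
\phi=U_\alpha+\xi,\qquad(i\xi,\partial_jU_\alpha)=0\quad(j=1,2),
\]
with $|\alpha|+\|\xi\|\le CP^{1/2}$. The two conditions imply
$|\langle u,\xi\rangle|\le CP\|\omega\xi\|$, and hence
$\alpha(0)=\langle u,\phi_l\rangle+O(P^{3/2})$. With
$\beta=\partial_z\alpha+i\mu_\alpha\alpha$, Eq.~(\ref{eq:nls}) becomes
\begin{equation}
i\partial_z\xi=\mathcal{L}\xi-\gamma\mathcal{N}-iDU_\alpha[\beta],
\label{eq:xi}
\end{equation}
where $\mathcal{L}\xi=H\xi-\gamma(2|U_\alpha|^2\xi+U_\alpha^2\xi^*)$ and
$|\mathcal{N}|\le3|U_\alpha||\xi|^2+|\xi|^3$.

The operator $\mathcal{L}$ is symmetric for $(\cdot,\cdot)$. Phase invariance
gives $DU_\alpha[i\alpha]=iU_\alpha$, so $(\xi,U_\alpha)=0$. Differentiating
this identity for $U_\alpha$ and the stationary equation with respect to
$\alpha$, we find
\begin{align*}
(i\xi,D\partial_jU_\alpha[i\alpha])&=(\xi,\partial_jU_\alpha),\\
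(\mathcal{L}\xi,\partial_jU_\alpha)&=\mu_\alpha(\xi,\partial_jU_\alpha).
\end{align*}
These two contributions cancel in the $z$ derivative of the orthogonality
conditions, which reduces to
\begin{multline*}
(iDU_\alpha[\beta],\partial_jU_\alpha)-(i\xi,D\partial_jU_\alpha[\beta])\\
=-\gamma(\mathcal{N},\partial_jU_\alpha).
\end{multline*}
The left side is a real $2\times2$ matrix, close to a rotation, acting on
$\beta$. Hence
$|\beta|\le C(P^{1/2}\|\omega\xi\|^2+\|\omega\xi\|\|\xi\|_{L^4}^2)$, and
\begin{equation}
\int_0^Z|\beta|\,dz\le C\big(P^{1/2}\|\xi\|_{\mathcal S}^2
+\|\xi\|_{\mathcal S}^3\big).
\label{eq:beta}
\end{equation}

We apply Eq.~(\ref{eq:disp}) to $(1-\Pi)\xi$. The sources in
Eq.~(\ref{eq:xi}) are bounded by multiples of $|U_\alpha|^2|\xi|$, $|\xi|^3$,
and $|DU_\alpha[\beta]|$. We place them in $\omega L^2_zL^2$,
$L^{4/3}_zL^{4/3}$, and $L^1_zL^2$, respectively, noting that $\Pi$ is
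bounded on each of these spaces. With the bound on $\langle u,\xi\rangle$,
this yields
\[
\|\xi\|_{\mathcal S}\le C\big(P^{1/2}+P\|\xi\|_{\mathcal S}
+\|\xi\|_{\mathcal S}^3\big).
\]
For small $P$, continuity in $Z$ gives $\|\xi\|_{\mathcal S}\le CP^{1/2}$ for
all $Z$, and the solution is global. Since
$\big|\partial_z|\alpha|\big|\le|\beta|$, Eq.~(\ref{eq:beta}) shows that
$|\alpha|$ tends to a limit $\alpha_\infty=\sqrt{\eta P}+O(P^{3/2})$. The
field $(1-\Pi)\xi$ solves the free equation with a source of finite
$\mathcal{S}'$ norm on the half line, so it approaches a free wave
$e^{iz\nabla^2}\xi_+$ in $L^2$. The weighted norm of a free wave tends to
zero, and therefore $\Pi\xi\to0$. This proves Eqs.~(\ref{eq:asymptotic}) and
(\ref{eq:output}) with $U=U_{\alpha_\infty}$ and $\vartheta=\arg\alpha$.

High efficiency has a cost in index contrast. When $l\ne v$, the difference
$w=\phi_l-\langle u,\phi_l\rangle u$ must reach $|w|\ge f$ somewhere on each
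circle $r=\mathrm{const}$, since otherwise the two windings would agree. Thus
$f^2\le\oint(|w|^2/2\pi+|w||\partial_\theta w|)\,d\theta$. For $\mu\le0$ we
have $\|\nabla u\|^2\le\sup|V|$, and integration over $r<R$ gives
\[
\frac{P_R}{P}\le1-\eta+2\pi\sqrt{1-\eta}\,\big(|l|+R\sup|V|^{1/2}\big),
\]
where $P_R$ is the input power in that disk. The value $\eta=1$ is therefore
never attained, and the contrast must grow at least as $(1-\eta)^{-1}$.

Our results do not cover strong Kerr nonlinearity, which is the regime of the
lattice solitons simulated in Ref.~\cite{ferrando}. There the captured power
need not equal the initial overlap. Above the cutoff we have proved
Eq.~(\ref{eq:linear}) with $\eta$ close to one, but the small remainder may
contain other guided modes. Over a finite length, however, both restrictions
disappear for saturable media. Replace $\gamma|\phi|^2\phi$ by
$F_s(|\phi|^2)\phi$, with $F_s$ real and with a global Lipschitz constant
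$C_s$ in $\phi$. The field $U=\langle u,\phi_l\rangle u$ is exactly
stationary in the potential $V+F_s(|U|^2)$, and Gronwall's inequality gives
$\|\phi(z)-e^{-i\mu z}U\|^2\le e^{2C_sz}(1-\eta)P$. As $C_s$ does not depend
on the guide, every transmutation allowed by the congruence $l-v=kn$ can be
made nearly complete, at any power, over any prescribed distance. Since
Eq.~(\ref{eq:nls}) also describes a planar condensate after a trap is
suddenly switched on, the efficiency rule and the advantage of chiral
potentials apply equally to weakly interacting matter waves.

\end{document}
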